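\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\clp}{\mathcal{P}}\newcommand{\clk}{\mathcal{K}}\newcommand{\cls}{\mathcal{S}}
\newcommand{\clr}{\mathcal{R}}\newcommand{\cll}{\mathcal{L}}\newcommand{\clg}{\mathcal{G}}
\newcommand{\cle}{\mathcal{E}}\newcommand{\W}{\mathcal{W}_1}
\newcommand{\bfx}{\mathbf{x}}\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfX}{\mathbf{X}}\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\mn}{\varsigma}\newcommand{\vt}{\vartheta}\newcommand{\eps}{\varepsilon}
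\newcommand{\one}{\mathbf{1}}\newcommand{\Law}{\operatorname{Law}}
\newcommand{\av}{\frac1n\sum_{i=1}^n}

\begin{document}
\title{Flocking under General Rates and Jumps:\\ Global Stability of Traveling Waves and Uniform-in-Time Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the flocking model of Bal\'azs, R\'acz and T\'oth, in which $n$ particles make forward jumps with law $\theta$ at a rate that is a non-increasing function $w$ of their position relative to the center of mass. Banerjee, Budhiraja and Imon showed that the stationary flock converges, as $n\to\infty$, to a traveling wave when $w$ and $\theta$ are both exponential, and left the general case open. We settle it. If $w$ is not constant and $\theta$ is non-arithmetic with a finite second moment, then the McKean--Vlasov equation has a unique traveling wave, the wave attracts every solution with a finite first moment, and propagation of chaos for the centered system holds uniformly in time and at $t=\infty$. No continuity or growth condition is placed on $w$. Each of the three hypotheses is necessary for the existence of a globally attracting wave, and for arithmetic $\theta$ we classify the periodic limits that replace it. The proofs use a comparison principle that appears once the jump sizes are fixed in advance.
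\end{abstract}

\section{Introduction}
Consider a flock of $n$ particles on the line. A particle at signed distance $y$ from the center of mass jumps at rate $w(y)$, where $w$ is positive and non-increasing, and each jump takes it to the right by an independent amount with law $\theta$. Stragglers jump more often than leaders, so one expects a large flock to settle into a fixed shape that travels at constant speed.

The model is due to Bal\'azs, R\'acz and T\'oth \cite{BRT}. For bounded $w$ with a bounded derivative they proved that the empirical measure converges, on bounded time intervals, to the solution of a McKean--Vlasov equation. They also computed the traveling wave of this equation when $\theta$ is exponential. Banerjee, Budhiraja and Imon \cite{BBI} extended the fluid limit to unbounded, locally Lipschitz $w$. They assume a third moment for $\theta$, a condition tying the tail of $\theta$ to the growth of $w$, and a light left tail for the initial law. They constructed stationary distributions for the centered system, and proved that the corresponding empirical measures converge to the wave when $w(x)=e^{-\beta x}$ and $\theta$ is exponential with rate at least $\beta$. The restriction comes from one step, the proof that a stationary solution of the centered limit equation must be its fixed point. The extension of this step to general $w$ and $\theta$ is posed in \cite{BBI} as an open problem. It is also noted there that the method yields neither global stability of the wave nor uniform-in-time propagation of chaos (POC). We know of no later work on these questions.

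The present work answers all three. We show that the wave exists, is unique and attracts all solutions exactly when $w$ is non-constant and $\theta$ is non-arithmetic with a finite second moment. Under the same conditions POC holds uniformly in time and at $t=\infty$.

The apparent obstacle is a lack of monotonicity, since a fast particle from behind can leap over a slow one. However, the \emph{set} of points that a particle visits is a renewal sequence which does not depend on the interaction. The interaction only decides how long the particle waits at each point. On a fixed sequence, advancing the center of mass shortens every wait, and so advances the particle. This comparison principle replaces Gr\"onwall estimates on bounded time intervals. It also allows us to classify the solutions defined for all $t\in\RR$, by sliding such a solution against its own translates.

A related model, in which the rate depends on the quantile of a particle, is studied in \cite{GSS,St1,St2}. There the limiting mean moves linearly and the flow contracts in $L^1$. Stolyar \cite{St1} obtained waves for that model under a second moment condition, and their uniqueness and stability under a further regularity condition on the jumps. Recent work on waves for other order-based interactions includes \cite{BN,JS}. These results do not cover interaction through the mean.

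Several of our tools are borrowed. From \cite{BBI} we take the quadratic Lyapunov function, the use of renewal overshoots to control fast particles, and the plan of combining tightness and a fluid limit with a rigidity theorem. The sliding method is that of Berestycki and Nirenberg \cite{BeN}, and proving convergence by classifying entire solutions is a familiar strategy for reaction--diffusion fronts. Lemma \ref{lem:env} adapts Lindley's recursion from queueing theory, and Lemma \ref{lem:return} uses a last-visit decomposition in the spirit of \cite{PR}.

\subsection{Organization of the Main Results}
(i) \textbf{Fluid limit:} Theorem \ref{thm:fluid} gives well-posedness and the fluid limit for every non-increasing $w$ and every initial law with a finite mean.

(ii) \textbf{Traveling waves:} Theorem \ref{thm:wave} gives existence, uniqueness and global stability of the wave, and solves the problem of \cite{BBI}. Theorem \ref{thm:sharp} shows that its hypotheses are necessary and treats arithmetic jumps. Corollary \ref{cor:exp} makes the wave explicit for exponential $w$.

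(iii) \textbf{POC uniformly in time and at $t=\infty$:} These results, and the limiting speed of the flock, are in Theorem \ref{thm:chaos}.

\subsection{Notation}
We write $\langle f,\gamma\rangle=\int f\,d\gamma$, and $\gamma\oplus a$ for the translate of $\gamma$ by $a$. The probability measures on $\RR$ with a finite mean form the space $\clp_1$, with the Wasserstein metric $\W$. Those with mean zero form $\clp_1^0$. Put $\clr_L(\gamma)=\langle(|x|-L)^+,\gamma\rangle$. A subset of $\clp_1$ is relatively compact if and only if $\clr_L\to0$ uniformly on it as $L\to\infty$. On $\RR^n$, $\|\cdot\|$ and $\|\cdot\|_1$ are the Euclidean and $\ell^1$ norms. A \emph{tail function} is a non-increasing integrable $G:[0,\infty)\to[0,1]$, and $\xi\preceq G$ means $\PP(\xi>v)\le G(v)$ for all $v\ge0$. ``With high probability'' (w.h.p.) means with probability tending to one as $n\to\infty$, uniformly over the starting points allowed in the statement.

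Let $Z,Z_1,Z_2,\dots$ be iid with law $\theta$, and put $\mn=\EE Z$, $\vt=\EE Z^2$ and $\theta_e(dz)=\mn^{-1}\PP(Z>z)\,dz$ on $(0,\infty)$. The law $\theta_e$ has mean $\vt/(2\mn)$. Let $\GG$ be the closed subgroup of $\RR$ generated by the support of $\theta$. Either $\GG=\RR$, and $\theta$ is \emph{non-arithmetic}, or $\GG=d\ZZ$ for some $d>0$. We use two classical facts \cite[Chapters V and X]{As}.
\begin{enumerate}[(F1)]
\item A renewal sequence with steps $\theta$ and any starting point has on average at most $U(v)\le C(1+v)$ points in a closed interval of length $v$, where $U$ is the renewal function. If the starting point has law $\theta_e$, the mean measure is $\mn^{-1}$ times Lebesgue measure on $(0,\infty)$. As the starting point tends to $-\infty$ within a coset of $\GG$, the overshoot of a fixed level converges in law.
\item If a random walk has iid steps $\xi$ with $\EE\xi<0$ and $\EE(\xi^+)^{p+1}<\infty$, then its supremum has a finite $p$-th moment.
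\end{enumerate}

\section{Main Results}
The following assumption is in force throughout, except in Theorem \ref{thm:sharp}(a).
\begin{assumption}
The function $w:\RR\to(0,\infty)$ is non-increasing, and $\theta$ is a law on $(0,\infty)$ with $\vt<\infty$.
\end{assumption}
An atom of $\theta$ at $0$ can be removed by rescaling $w$. The particle system $\bfX^n=(X_1,\dots,X_n)$ has generator
\[
\cll_nf(\bfx)=\sum_{i=1}^n w(x_i-\bar\bfx)\,\EE\big[f(\bfx+Z\mathbf e_i)-f(\bfx)\big],\qquad \bar\bfx=\av x_i .
\]
Let $\mu_n(t)$ be its empirical measure and $m_n(t)$ its center of mass. The centered system $\bfY^n$, with coordinates $X_i-m_n$, is a Markov process on the hyperplane $\{\sum_iy_i=0\}$. Its empirical measure is $\nu_n(t)$.

\begin{proposition}\label{prop:exist}
The particle system does not explode. If $w$ is non-constant and $n\ge2$, then $\bfY^n$ has an exchangeable stationary distribution.
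\end{proposition}

\subsection{Fluid limit}
Put $g_f(x)=\EE f(x+Z)-f(x)$. As in \cite{BBI}, a \emph{solution} is a continuous path $\mu:[0,\infty)\to\clp_1$, with mean $m(t)$, such that for all $t\ge 0$ and all Lipschitz $f$,
\begin{equation}\label{eq:MV}
\int_0^t\langle w(\cdot-m(s)),\mu(s)\rangle ds<\infty,\qquad
\langle f,\mu(t)\rangle=\langle f,\mu(0)\rangle+\int_0^t\langle g_f\,w(\cdot-m(s)),\mu(s)\rangle ds .
\end{equation}
We write $\nu(t)=\mu(t)\oplus(-m(t))$ for the centered solution.

\begin{theorem}\label{thm:fluid}
\begin{enumerate}[(a)]
\item For each $\gamma\in\clp_1$ there is exactly one solution $\mu$ with $\mu(0)=\gamma$. It depends continuously on $\gamma$, uniformly on bounded time intervals.
\item If $\mu_n(0)\to\gamma$ in $\clp_1$ in probability, then $\sup_{t\le T}\W(\mu_n(t),\mu(t))\to0$ in probability for every $T$.
\end{enumerate}
\end{theorem}
The centered solutions thus define a continuous semiflow $\Psi_t:\nu(0)\mapsto\nu(t)$ on $\clp_1^0$. Its orbits are the mean-zero solutions of the centered McKean--Vlasov equation of \cite{BBI}, the two descriptions being related by the change of frame $x\mapsto x+\mn\int_0^t\langle w,\nu(s)\rangle ds$.

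\subsection{Long-time behavior}
A \emph{traveling wave} is a pair $(\nu,c)\in\clp_1^0\times\RR$ such that $t\mapsto\nu\oplus ct$ is a solution. A \emph{stationary solution} is a stationary process $\{\nu(t)\}_{t\ge0}$ whose paths are a.s.\ orbits of $\Psi$.

\begin{assumption}\label{ass:main}
The function $w$ is non-constant and $\theta$ is non-arithmetic.
\end{assumption}

\begin{theorem}\label{thm:wave}
Suppose that Assumption \ref{ass:main} holds.
\begin{enumerate}[(a)]
\item There is exactly one traveling wave $(\nu^*,c^*)$. The profile $\nu^*$ has a density, and $c^*=\mn\langle w,\nu^*\rangle$.
\item For every compact $\clk\subset\clp_1^0$, $\ \sup_{\gamma\in\clk}\W(\Psi_t\gamma,\nu^*)\to0$ as $t\to\infty$.
\item Every stationary solution is a.s.\ equal to $\nu^*$ at all times.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:chaos}
Suppose that Assumption \ref{ass:main} holds, and let $\eps>0$.
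\begin{enumerate}[(a)]
\item (Uniform-in-time POC.) If $\nu_n(0)\to\gamma$ in $\clp_1$ in probability, then
\[
\lim_{n\to\infty}\ \sup_{t\ge0}\ \PP\big(\W(\nu_n(t),\Psi_t\gamma)>\eps\big)=0 .
\]
\item (Shape and speed from an arbitrary start.)
\[
\lim_{n\to\infty}\ \sup_{\bfx\in\RR^n}\ \limsup_{t\to\infty}\Big[\PP_\bfx\big(\W(\nu_n(t),\nu^*)>\eps\big)+\EE_\bfx\Big|\frac{m_n(t)}t-c^*\Big|\Big]=0 .
\]
\item (POC at $t=\infty$.) For any stationary distributions $\pi_n$ of $\bfY^n$, the empirical measure under $\pi_n$ converges to $\nu^*$ in $\clp_1$, in probability. If the $\pi_n$ are exchangeable, their $k$-particle marginals converge weakly to $(\nu^*)^{\otimes k}$ for every $k$.
\end{enumerate}
\end{theorem}

The next result shows that no hypothesis of Theorem \ref{thm:wave} can be dropped. The \emph{residue law} of a solution is the image of $\mu(t)$ in $\RR/\GG$. It does not depend on $t$, because the jumps lie in $\GG$.

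\begin{theorem}\label{thm:sharp}
\begin{enumerate}[(a)]
\item Suppose only that $\mn<\infty$. If $w$ is constant or $\vt=\infty$, there is no traveling wave.
\item Let $w$ be non-constant and $\GG=d\ZZ$. For each law $\lambda$ on $\RR/\GG$ there is a solution $\mu^\lambda$ on all of $\RR$, unique up to a time shift, with residue law $\lambda$ and with $\mu^\lambda(\cdot+T)=\mu^\lambda(\cdot)\oplus d$ for some $T>0$. Every solution with residue law $\lambda$ satisfies $\inf_s\W(\mu(t),\mu^\lambda(s))\to0$ as $t\to\infty$. There are non-constant stationary solutions, so parts (b) and (c) of Theorem \ref{thm:wave} fail.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:exp}
Let $w(x)=e^{-\beta x}$ with $\beta>0$, and let $\theta$ be non-arithmetic. Put $Q=\sum_{k\ge0}e_k\,e^{-\beta(Z_1+\dots+Z_k)}$, where the $e_k$ are standard exponential, and let $O$ have law $\theta_e$, all these variables being independent. Then
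\[
c^*=\beta^{-1}\exp\Big\{\frac{\beta\vt}{2\mn}-\EE\log Q\Big\},\qquad \nu^*=\Law\big(O-\beta^{-1}\log(\beta c^*Q)\big).
\]
\end{corollary}
For exponential $\theta$ the variable $Q$ has a Gamma law, and this is the Gumbel-type wave of \cite{BRT,BBI}, now shown to describe the stationary flock for every $\beta>0$. The link with $Q$ is to be expected: for exponential $w$ a single particle is a time change of the logarithm of an increasing self-similar Markov process, and the limit laws of those were found by Bertoin and Caballero \cite{BC}.

\begin{remark}
We do not obtain rates of convergence. We also do not address uniqueness of $\pi_n$, which is proved in \cite{BBI} for spread-out $\theta$ under the assumptions of that paper. Theorem \ref{thm:chaos} does not need it.
\end{remark}

\section{A Pathwise Construction and Proof of Proposition \ref{prop:exist}}
\subsection{Driven particles}
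A \emph{driver} is a non-decreasing real function $a$ of time. The \emph{track} from $y$ is the sequence of sites $S_k=y+Z_1+\dots+Z_k$, $k\ge0$. Site $S_k$ carries a standard exponential \emph{clock} $e_k$, and the clocks are independent of each other and of the track. The particle driven by $a$ and released at time $t_0$ is defined by
\[
\tau_0=t_0,\qquad \int_{\tau_k}^{\tau_{k+1}}w(S_k-a(u))\,du=e_k,\qquad X^a(t)=S_k\ \text{ for }\tau_k\le t<\tau_{k+1}.
\]
Unless we say otherwise, $t_0=0$. Up to time $t$ the rate is at most $w(y-a(t))$, so $\tau_k\to\infty$. By lack of memory, $X^a$ is the Markov process that jumps from $x$ at rate $w(x-a(t))$, with jump law $\theta$. Given the track, it is a pure birth chain.

\begin{lemma}[Comparison]\label{lem:comp}
Let $X$ and $X'$ use the same track and clocks, with drivers $a$ and $a'$. Suppose that $X$ is released at time $t_0$, that $X'$ is released no later and from a site that is no lower, and that $a\le a'$ on $[t_0,t)$. Then $X(t)\le X'(t)$.
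\end{lemma}
\begin{proof}
For the sites below the starting site of $X'$, let $\tau_k'$ be its release time. We show by induction that $\tau_k\le t$ implies $\tau'_k\le\tau_k$. This is clear up to the starting site of $X'$. After that, if $\tau_{k+1}\le t$ and $\tau_k'\le\tau_k$, then
$\int_{\tau'_k}^{\tau_{k+1}}w(S_k-a'(u))du\ge\int_{\tau_k}^{\tau_{k+1}}w(S_k-a(u))du=e_k$, so $\tau'_{k+1}\le\tau_{k+1}$.
\end{proof}

To construct $\bfX^n$, give the particles independent tracks $\cls_i$ and clocks, and run down the current clock of particle $i$ at rate $w(X_i-m_n)$. Then $X_i=X_i^{m_n}$. Lemma \ref{lem:comp} is a pathwise statement, so it applies to the random driver $m_n$.

\subsection{Proof of Proposition \ref{prop:exist}}
Put $y_*=-\vt/(2\mn)$ and $q(y)=(w(y_*)-w(y))(y-y_*)\ge0$. A jump of particle $i$ changes $\|\bfy\|^2$ by $2Zy_i+(1-1/n)Z^2$. Since $\sum_iy_i=0$, the generator $\cll$ of $\bfY^n$ satisfies
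\begin{equation}\label{eq:lyap1}
\cll\|\bfy\|^2\le\sum_iw(y_i)(2\mn y_i+\vt)=n\vt w(y_*)-2\mn\sum_iq(y_i).
\end{equation}
The total jump rate is bounded until $\|\bfY^n\|^2$ exceeds a level $K$. By Dynkin's formula this happens before time $t$ with probability at most $(\|\bfy\|^2+n\vt w(y_*)t)/K$. Hence there is no explosion.

Let $w$ be non-constant. Then $1+q$ dominates a positive multiple of $y^+$ or of $y^-$. Since $\sum_iy_i^\pm=\|\bfy\|_1/2$, there are $C_1,\delta>0$, independent of $n$, with
\begin{equation}\label{eq:lyap2}
\cll\|\bfy\|^2\le C_1n-\delta\|\bfy\|_1 .
\end{equation}
Also $w\le w(y_*-1)+q$. By localization and Fatou's lemma, there is a $C_2$ such that for all $n$ and $\bfx$,
\begin{equation}\label{eq:avg}
\limsup_{t\to\infty}\frac1t\,\EE_\bfx\int_0^t\langle|x|+w+q,\nu_n(u)\rangle\,du\le C_2 .
\end{equation}

Take the $X_i(0)$ iid with law $\theta_e$, and put $\pi^t=t^{-1}\int_0^t\Law(\bfY^n(u))du$. The drift of $m_n$ is $\mn\langle w,\nu_n\rangle$. Conditioning on $\bfX^n(0)$ and using \eqref{eq:avg} and Markov's inequality, we see that $\pi^t$ is tight as $t\to\infty$ and that $\limsup_t\PP(m_n(t)>Lt)\le\mn C_2/L$. Let $\pi$ be a limit point. It is exchangeable.

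By (F1), the mean measure of $\cls_1\times\dots\times\cls_n$ is at most $\mn^{-n}$ times Lebesgue measure. The system visits each point of this product at most once. It stays for a mean time of at most $1/w(0)$, because some particle is not ahead of the mean. So for an open subset $D$ of the hyperplane, of Lebesgue measure $|D|$, we have $\pi^t(D)\le C(n)L|D|+\PP(m_n(t)>Lt)$ for every $L$. It follows that $\pi$ is absolutely continuous.

By Fubini's theorem, for almost every starting point $\bfy$, a.s.\ no point of $\cls_1\times\dots\times\cls_n$ has a centered coordinate at one of the countably many discontinuities of $w$. At such a $\bfy$ the successive jump times and states are a.s.\ continuous in the starting point. Hence $P_uf$ is continuous $\pi$-a.e.\ for bounded continuous $f$, where $P_u$ is the semigroup of $\bfY^n$. Along the chosen sequence, $\langle P_uf,\pi\rangle=\lim\langle P_uf,\pi^t\rangle=\langle f,\pi\rangle$, so $\pi$ is stationary.\qed

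\section{Estimates on Leads and Lags}
We bound the distance from a particle to its driver by variables that do not depend on the driver.

\begin{lemma}\label{lem:env}
Let $b>0$, $b\ne\mn$. There are $\kappa>0$ and a tail function $G$, depending only on $b$ and $\theta$, and nonnegative functions $M$ and $\zeta(z)$, $z\in\RR$, of the track and clocks, with the following properties. The variable $M$ does not depend on the starting point $y$, and $M\preceq G$ and $\zeta(z)\preceq G$ for all $y,z$. Moreover, for $A,x\in\RR$ and $t\ge0$, with $c=bw(A)$ and $\ell(u)=x-c(t-u)$:
\begin{enumerate}[(a)]
\item If $b>\mn$, then $z+\zeta(z)$ is non-decreasing, and for every driver $a\le\ell$ on $[0,t]$,
\[X^a(t)-x\le\max\{A+\zeta(x+A),\ y-\ell(0)+M-\kappa ct\}.\]
\item If $b<\mn$, then $z-\zeta(z)$ is non-decreasing, and for every driver $a\ge\ell$ on $[0,t]$,
\[X^a(t)-x\ge\min\{A-\zeta(x+A),\ y-\ell(0)-M+\kappa ct\}.\]
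\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:comp} we may take $a=\ell$ at all times. Put $\ell_i=\ell(\tau_i)$, $b'=(b+\mn)/2$ and $\kappa=|1-b'/b|$. Let $X^a(t)=S_k$, so that $\ell_k\le x<\ell_{k+1}$.

(a) Define $M=\sup_k(S_k-S_0-b'\sum_{i<k}e_i)$, which is integrable by (F2), and
\[
\zeta(z)=\sup\Big\{(S_k-z)^+:\ S_j+b\sum_{j<i<k}e_i\le z\text{ for some }j<k\Big\},\qquad\sup\emptyset=0 .
\]
Then $z+\zeta(z)$ is non-decreasing. If $\ell_{i+1}\le S_i-A$, the rate is at most $w(A)$ throughout the stay at $S_i$. Hence $\ell_{i+1}\ge\min\{\ell_i+be_i,\,S_i-A\}$. Iterating, either $S_j+b\sum_{j<i<k}e_i\le x+A$ for some $j<k$, or $b\sum_{i<k}e_i\le ct$. In the first case $S_k\le x+A+\zeta(x+A)$. In the second $S_k\le y+M+(1-\kappa)ct$. This is the stated bound.

If $y>z$ then $\zeta(z)=0$. Otherwise let $l$ be the last index with $S_l\le z$. A pair $(j,k)$ contributing to $\zeta(z)$ has $j\le l<k$ and $S_k-z\le S_k-S_j-b\sum_{j<i<k}e_i$. Therefore
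\[
\zeta(z)\le\max_{j\le l}\sum_{j<i\le l}(Z_i-be_i)\ +\ Z_{l+1}\ +\ \sup_{k>l}\sum_{l<i<k}(Z_{i+1}-be_i).
\]
Reversing the order of the pairs $(Z_i,e_i)_{1\le i\le p}$ preserves their law and the event $\{l=p\}$. Summing over $p$ shows that the first term is stochastically dominated by $M$. So is the third, because $l+1$ is a stopping time. Finally $\PP(Z_{l+1}>v)\le\EE[U(Z)\one\{Z>v\}]$, which is integrable in $v$ since $\vt<\infty$. This gives $G$.

(b) Define $M=\sup_k(b'\sum_{i\le k}e_i-(S_k-S_0))$, which has a second moment by (F2), and
\[
\zeta(z)=\sup\Big\{(z-S_k)^+:\ S_j+b\sum_{j\le i\le k}e_i>z\text{ for some }j\le k\Big\}.
\]
Then $z-\zeta(z)$ is non-decreasing. The rate at $S_i$ is at least $w(A)$ once $\ell\ge S_i-A$, so $\ell_{i+1}\le\max\{\ell_i,S_i-A\}+be_i$. Iterating, either $S_j+b\sum_{j\le i\le k}e_i>x+A$ for some $j\le k$, or $b\sum_{i\le k}e_i>ct$. Thus $S_k\ge x+A-\zeta(x+A)$ or $S_k\ge y-M+(1+\kappa)ct$.

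If $\zeta(z)>v$, there are $j\le k$ with $S_j\le S_k<z-v$ and $b'\sum_{j\le i\le k}e_i-(S_k-S_j)>v+\kappa(z-S_j)$. The supremum over $k$ of the left side is a copy of $M$ independent of $S_j$. By (F1), $\PP(\zeta(z)>v)\le U(1)\sum_{p\ge0}\PP(M>v+\kappa p)$, which is integrable in $v$.
\end{proof}

Although $\zeta$ may have only one moment, its slow variation gives a law of large numbers that is uniform over a range of length $O(n)$.

\begin{lemma}\label{lem:lln}
Let $\zeta_1,\dots,\zeta_n$ be the processes of Lemma \ref{lem:env} for $n$ independent particles with arbitrary starting points. For every $\eps>0$ there is a $B$ such that, for every $\Lambda$, w.h.p.\ $\sup_{|z|\le\Lambda n}\av(\zeta_i(z)-B)^+\le\eps$.
\end{lemma}
\begin{proof}
The numbers $g_k=2^kG(2^{k-1})$, $k\ge0$, are summable. Choose $k_0$ with $\sum_{k\ge k_0}g_k\le\eps/2$, and put $B=2^{k_0}$. Let $N_k(z)=\#\{i:\zeta_i(z)>2^{k-1}\}$. If $\zeta_i(z)>2^k$, then $\zeta_i>2^{k-1}$ at the next point of $2^{k-1}\ZZ$, to the right in case (a) and to the left in case (b). Since $(v-B)^+\le\sum_{k\ge k_0}2^k\one\{v>2^k\}$, the supremum is at most
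\[
\sum_{k\ge k_0}\frac{2^k}n\max_{z\in D_k}N_k(z),
\]
where $D_k$ is a grid of at most $4\Lambda n2^{-k}+3$ points. Here $\EE N_k(z)\le n2^{-k}g_k$, so the means contribute at most $\eps/2$. The terms with $2^k>n$ all vanish, except on an event of probability at most $(4\Lambda+3)\sum_{2^k>n}g_k\to0$. A sum of independent indicators with mean at most $r$ has fourth central moment at most $r+3r^2$. So for $2^k\le n$,
\[
\EE\Big(\frac{2^k}n\max_{z\in D_k}|N_k(z)-\EE N_k(z)|\Big)^4\le C\Big(\frac{2^k}n\Big)^3\Big(\frac{ng_k}{2^k}+\frac{n^2g_k^2}{4^k}\Big)\le C'\,\frac{2^kg_k}n .
\]
Finally $\sum_{2^k\le n}(2^kg_k/n)^{1/4}\to0$, because $g_k\to0$.
\end{proof}

Put $w_\pm=\lim_{x\to\pm\infty}w(x)$ and $I=(\mn w_+,\mn w_-)$. This interval is non-empty when $w$ is non-constant. For $c\in I$ we can choose $A$ with $c/w(A)>\mn$, and another $A$ with $c/w(A)<\mn$. So both parts of Lemma \ref{lem:env} apply at speed $c$. Together with Lemma \ref{lem:lln} and the law of large numbers for $(M_i-B)^+$, they give the following.

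\begin{corollary}\label{cor:env}
Let $c\in I$. There is a $\kappa>0$, and for each $\eps>0$ a number $B$, such that for every $\Lambda$ and arbitrary starting points $y_i$, the following hold w.h.p., simultaneously for all $|x|\le\Lambda n$, all $t,L\ge0$ and all drivers $a$.
\begin{enumerate}[(a)]
\item If $a(0)\ge0$ and $a(u)\le x-c(t-u)$ on $[0,t]$, then
\[\av(X_i^a(t)-x-B-L)^+\le\eps+\av(y_i-L-\kappa t)^+.\]
\item If $a(0)\le0$ and $a(u)\ge x-c(t-u)$ on $[0,t]$, then
\[\av(x-X_i^a(t)-B-L)^+\le\eps+\av(-y_i-L-\kappa t)^+.\]
\end{enumerate}
\end{corollary}

\section{Proof of Theorem \ref{thm:fluid}}
\subsection{Solutions as fixed points}
Write $\EE_\gamma$ and $\Law_\gamma$ when the starting point has law $\gamma\in\clp_1$, and put $\Phi_\gamma a(t)=\EE_\gamma X^a(t)$. Lemma \ref{lem:env}(a), with $A=0$, $b=2\mn$ and $x=a(T)+cT$, shows that
\begin{equation}\label{eq:dom}
y\le X^a(t)\le y^++\Xi\qquad(t\le T),
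\end{equation}
where $\Xi\preceq G'$ for a tail function $G'$ not depending on $y$. The $\tau_k$, $k\ge1$, have no atoms, so $\Phi_\gamma a$ is finite and continuous. It is strictly increasing because $w>0$. By Lemma \ref{lem:comp}, the map $\Phi_\gamma$ preserves order.

\begin{lemma}\label{lem:rep}
A continuous path $\mu$ in $\clp_1$ with $\mu(0)=\gamma$ is a solution if and only if its mean $m$ is a driver and $\mu(t)=\Law_\gamma(X^m(t))$ for all $t$.
\end{lemma}
\begin{proof}
Put $r_s(x)=w(x-m(s))$. If $\mu(t)=\Law_\gamma(X^m(t))$, then compensating the jumps gives $\mn\int_0^t\langle r_s,\mu(s)\rangle ds=m(t)-m(0)<\infty$, and Dynkin's formula gives \eqref{eq:MV}.

Conversely, let $\mu$ be a solution. Taking $f(x)=x$ shows that $m$ is a driver. Equation \eqref{eq:MV} is an identity between finite signed measures, so it holds for all bounded measurable $f$. For such an $f$ with compact support, apply the product rule (that is, Fubini's theorem) to $s\mapsto\langle fe^{-\int_s^tr_udu},\mu(s)\rangle$. This gives
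\[
\mu(t)=e^{-\int_0^tr_udu}\,\gamma+\int_0^te^{-\int_s^tr_udu}\,\big[\theta*(r_s\mu(s))\big]\,ds .
\]
Iterating and dropping the nonnegative remainder, we get $\mu(t)\ge\PP_\gamma(X^m(t)\in\cdot\,,\ \tau_k>t)$ for every $k$. Let $k\to\infty$. Both sides are then probability measures, so they are equal.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $a$ be a strictly increasing driver and let $\gamma_n\to\gamma$ in $\clp_1$. Then $\Law_{\gamma_n}(X^a(t))\to\Law_\gamma(X^a(t))$ in $\clp_1$, uniformly on $[0,T]$. If $\gamma_n$ is the empirical measure of the starting points of $n$ independent particles, then $\av\delta_{X_i^a(t)}$ converges to the same limit, uniformly on $[0,T]$, in probability.
\end{lemma}
\begin{proof}
Since $w$ has countably many discontinuities and $a$ is injective, $(z,s,t)\mapsto\int_s^tw(z-a(u))du$ is continuous. By induction, each $\tau_k$ is continuous in $y$. So $\Law_y(X^a(t))$ is weakly continuous in $y$, and \eqref{eq:dom} supplies uniform integrability. This proves the first claim for fixed $t$. The second follows for fixed $t$ from the weak law of large numbers, after truncation using \eqref{eq:dom}. Paths are non-decreasing, so the $\W$ distance between the measures at two times equals the increment of the mean. The limiting mean is continuous, and uniformity in $t$ follows.
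\end{proof}

\subsection{Existence, uniqueness and convergence}
\emph{Existence.} Take $b=2\mn$ in Lemma \ref{lem:env}, choose $A\le-1-\int G$, and put $\bar a(t)=a_0+bw(A)t$. Then
\[
\Phi_\gamma\bar a(t)-\bar a(t)\le A+\textstyle\int G+\EE_\gamma(S_0+M-a_0-A)^+\le0
\]
when $a_0$ is large. So $\Phi_\gamma$ is an order-preserving self-map of the complete lattice of drivers $a$ with $\langle x,\gamma\rangle\le a\le\bar a$. By Tarski's theorem it has a fixed point $m$, which is continuous and strictly increasing. By Lemma \ref{lem:rep}, $\mu(t)=\Law_\gamma(X^m(t))$ is a solution.

\emph{Barriers.} Extend $m$ by $m(t)=m(0)+t$ for $t<0$. For $\eta>0$ put $m^\pm(t)=m(t\pm\eta)$. We claim that
\begin{equation}\label{eq:barrier}
m^-(t)<\Phi_\gamma m^-(t)\le\Phi_\gamma m^+(t)<m^+(t)\qquad(t\ge0).
\end{equation}
Indeed, $X^{m^+}(t)$ is the position at time $t+\eta$ of the particle driven by $m$ but released at time $\eta$. By Lemma \ref{lem:comp} it is at most $X^m(t+\eta)$. The inequality is strict when $e_0$ lies between $\int_\eta^{t+\eta}w(S_0-m(u))du$ and $\int_0^{t+\eta}w(S_0-m(u))du$, which has positive probability. Taking expectations gives the last inequality in \eqref{eq:barrier}. For $t\ge\eta$ the first inequality follows in the same way, with a release at time $-\eta$. For $t<\eta$ it holds because $\Phi_\gamma m^-(t)\ge m(0)$.

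\emph{Convergence.} By conditioning and passing to subsequences, we may take the $\mu_n(0)$ deterministic. By \eqref{eq:barrier} and Lemma \ref{lem:cont}, with probability tending to one,
\begin{equation}\label{eq:barrier2}
m^-(t)<\av X_i^{m^-}(t)\le\av X_i^{m^+}(t)<m^+(t)\qquad(t\le T).
\end{equation}
Work on this event. If $m^-<m_n<m^+$ on $[0,t)$, then $X_i^{m^-}(t)\le X_i(t)\le X_i^{m^+}(t)$ by Lemma \ref{lem:comp}, and hence $m^-(t)<m_n(t)<m^+(t)$. By right continuity there is no first time in $[0,T]$ at which these inequalities fail. So both $X_i(t)$ and $X_i^m(t)$ lie in $[X_i^{m^-}(t),X_i^{m^+}(t)]$, and
\[
\W\Big(\mu_n(t),\av\delta_{X_i^m(t)}\Big)\le m(t+\eta)-m(t-\eta)\qquad(t\le T).
\]
Apply Lemma \ref{lem:cont} to the driver $m$ and let $\eta\to0$. This proves (b).

\emph{Uniqueness and continuity.} Let $\mu'$ be any solution, and put $\gamma'=\mu'(0)$. If $\gamma'$ is close to $\gamma$, then \eqref{eq:barrier2} holds with $\EE_{\gamma'}$ in place of the averages. By Lemma \ref{lem:rep} the same argument applies, and gives $\W(\mu'(t),\Law_{\gamma'}(X^m(t)))\le m(t+\eta)-m(t-\eta)$ on $[0,T]$. Taking $\gamma'=\gamma$ yields uniqueness, and Lemma \ref{lem:cont} then yields continuity.\qed

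\section{Speed Bounds and Tightness}\label{sec:tight}
In this section $w$ is non-constant, and $\theta$ may be arithmetic. We show that the speed of the flock stays inside $I$, up to bounded errors, for times of order $n$. The idea is that a very fast driver leaves the particles behind and a very slow driver falls behind them, so neither can be their center of mass.

\subsection{Fast and slow drivers}
Fix $c_0\in I$. For the driver $a(u)=cu$ put $Y^c(t)=X^a(t)-ct$. This is a time-homogeneous Markov process. Lemma \ref{lem:env}, used at speed $c_0$, gives $C_0,\kappa_0>0$ such that
\begin{equation}\label{eq:mid}
\EE_yY^c(T)^+\le C_0+(y-\kappa_0T)^+\quad(c\ge c_0),\qquad
\EE_yY^c(T)^-\le C_0+(-y-\kappa_0T)^+\quad(0<c\le c_0).
\end{equation}

\begin{lemma}\label{lem:fast}
For every $B>0$ there are $c_2<c_0<c_1$ in $I$ such that, for every $L$ and all sufficiently large $T$,
\[
\inf_{y\le L}\PP_y(Y^{c_1}(T)\le-B)\ge\tfrac13,\qquad\inf_{y\ge-L}\PP_y(Y^{c_2}(T)\ge B)\ge\tfrac13 .
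\]
\end{lemma}
\begin{proof}
Suppose that $w_-=\infty$. In Lemma \ref{lem:env}(a) take $b=2\mn$ and choose $v$ with $G(v)\le1/2$. Take $A\le-B-v$ so negative that $c_1=bw(A)>c_0$. Then the first probability is at least $1/2-o(1)$ as $T\to\infty$.

Suppose that $w_-<\infty$. By \eqref{eq:mid}, $\PP_y(Y^c(T')\le10C_0)\ge9/10$ for $c\ge c_0$, $y\le L$ and $T'\ge L/\kappa_0$. In a further time $T_1$ the particle advances by at most a compound Poisson variable $J$ of rate $w_-$, independent of the past. By the central limit theorem we can fix $T_1$ with $\PP(J\le\mn w_-T_1-10C_0-B-1)\ge2/5$. Any $c_1\in(c_0,\mn w_-)$ with $(\mn w_--c_1)T_1\le1$ then works.

The second bound is the mirror image. If $w_+=0$, use Lemma \ref{lem:env}(b) with $b=\mn/2$ and $A\ge B+v$ so large that $c_2=bw(A)<c_0$. If $w_+>0$, bound the advance from below by a compound Poisson variable of rate $w_+$, and take $c_2$ close to $\mn w_+$.
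\end{proof}

Given $c_3<c_2<c_1$ in $I$ and $T>0$, put $R=c_1T$ and define, for $u\le0$,
\[
\overline a_j(u)=j+\max\{c_1u,\ c_3u-R\},\qquad\underline a_j(u)=j+\min\{c_2u,\ c_1u+R\}.
\]
All slopes lie in $[c_3,c_1]$. On $[-T,0]$ the two drivers have slopes $c_1$ and $c_2$ respectively. For an integer $j\ge R$, let $\overline X_i(j)$ be the position at time $0$ of particle $i$, driven by $\overline a_j$ and released when $\overline a_j=0$. This release time is at most $-T$. For an integer $j\ge0$, define $\underline X_i(j)$ likewise from $\underline a_j$, with release at the last time $u\le-T$ at which $\underline a_j(u)\le0$.

\begin{lemma}\label{lem:two}
For each $H$ one can choose $c_1,c_2,c_3,T$ so that the following holds. For every $\Lambda$ and all starting points with $\av|y_i|\le H$, w.h.p.
\[
\av\overline X_i(j)\le j-2\quad(R\le j\le\Lambda n),\qquad\av\underline X_i(j)\ge j+2\quad(0\le j\le\Lambda n).
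\]
\end{lemma}
\begin{proof}
Take $c_1,c_2$ from Lemma \ref{lem:fast} with $B=4(C_0+2H+5)$, and any $c_3\in I$ below $c_2$. Put $V_i=\overline X_i(j)-j$, and let $V_i'$ be the position of the same particle relative to $\overline a_j$ at time $-T$. Lemma \ref{lem:env}(a) at speed $c_3$ gives $V_i'\le y_i^++\Xi_i$, where $\Xi_i\preceq G'$ and $G'$ does not depend on $y_i$, $j$ or $T$. Choose $L$ with $(H+\int G')/L\le1/4$. Then choose $T$ so large that Lemma \ref{lem:fast} applies and $\int_{\kappa_0T}^\infty G'\le1$. The Markov property at time $-T$, \eqref{eq:mid} and Lemma \ref{lem:fast} give
\[
\av\EE V_i^+\le C_0+H+1,\qquad\av\PP(V_i\le-B)\ge\tfrac34\cdot\tfrac13=\tfrac14 .
\]
Let $B'$ be the constant of Corollary \ref{cor:env} for $c=c_3$ and $\eps=1$. The function $f(v)=\min\{v^+,B'\}-B\one\{v\le-B\}$ is bounded, and $v\le f(v)+(v-B')^+$. By Hoeffding's inequality and a union bound, w.h.p.\ $\av f(V_i)\le C_0+H+2-B/4$ for all $j\le\Lambda n$. By Corollary \ref{cor:env}(a), w.h.p.\ $\av(V_i-B')^+\le H+1$ for all these $j$. The two bounds add up to $-2$.

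For the second claim, repeat the argument with $V_i=j-\underline X_i(j)$. Use parts (b) of Lemma \ref{lem:env} and Corollary \ref{cor:env} at speed $c_1$, and the second halves of \eqref{eq:mid} and Lemma \ref{lem:fast}. Enlarge $T$ if necessary.
\end{proof}

\subsection{The center of mass}
\begin{proposition}\label{prop:cone}
For each $H$ there are $c_2<c_1$ in $I$, constants $K,\kappa>0$ and numbers $B_\eps$, $\eps>0$, with the following property. For all $\Lambda,\eps>0$ and all initial configurations with $\langle|x|,\nu_n(0)\rangle\le H$, w.h.p.
\begin{gather}
c_2(t-s)-K\le m_n(t)-m_n(s)\le c_1(t-s)+K,\label{eq:cone}\\
\clr_{B_\eps+L}(\nu_n(t))\le\eps+\clr_{L+\kappa t}(\nu_n(0))\label{eq:tail}
\end{gather}
for all $0\le s\le t\le\Lambda n$ and $L\ge0$.
\end{proposition}
\begin{proof}
Assume $m_n(0)=0$. Take the constants of Lemma \ref{lem:two}, and put $\rho=c_3/c_2<1$. Let $K_1,K_2$ be the positive solution of
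\[
K_1=\rho K_2+R,\qquad K_2=K_1+R .
\]
Work on the event of Lemma \ref{lem:two}, with $c_1\Lambda+1$ in place of $\Lambda$ and $n$ large. Consider, for $s\le t$,
\[
\text{(U)}\quad m_n(t)-m_n(s)<c_1(t-s)+K_1,\qquad\qquad\text{(L)}\quad m_n(t)-m_n(s)>c_2(t-s)-K_2 .
\]
Since $m_n$ is non-decreasing, multiplying (L) by $\rho$ gives
\begin{equation}\label{eq:interp}
m_n(t)-m_n(s)\ge c_3(t-s)-\rho K_2 .
\end{equation}
The gain of the factor $\rho$ here is what closes the argument. We show that (U) and (L) hold up to time $\Lambda n$, even with $m_n(s-)$ in place of $m_n(s)$, where $m_n(0-)=0$. If not, there is a first time $t\in(0,\Lambda n]$ at which one of them fails.

\emph{Case 1: (U) fails at $t$.} Let $s\le t$ minimize $m_n(s-)-c_1s$, and put $x=m_n(s-)+c_1(t-s)+K_1$. Then $m_n(t)\ge x$ and $R\le x\le c_1t+K_1$. For $s\le u<t$, (U) gives $m_n(u)\le x-c_1(t-u)$. For $u<s$, \eqref{eq:interp} gives
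\[
m_n(u)\le m_n(s-)-c_3(s-u)+\rho K_2\le x-R-c_3(t-u).
\]
So $m_n(u)\le\overline a_j(u-t)$ on $[0,t)$, with $j=\lceil x\rceil$. In particular $\overline a_j(-t)\ge0$. After a time shift by $t$, the particle defining $\overline X_i(j)$ is therefore released no later than $X_i$. By Lemma \ref{lem:comp}, $X_i(t)\le\overline X_i(j)$. Averaging gives $m_n(t)\le j-2<x$, a contradiction.

\emph{Case 2: (U) holds at $t$ and (L) fails.} Put $x=m_n(t)\le c_1t+K_1$, and let $s\le t$ maximize $m_n(s)-c_2s$. Since $m_n$ has no downward jumps, $m_n(s)=x-c_2(t-s)+K_2$. As $m_n(s)\le x$, we get $t\ge K_2/c_2\ge T$. For $s\le u\le t$ we have $m_n(u)\ge m_n(s)+c_2(u-s)-K_2=x-c_2(t-u)$. For $u<s$, (U) gives
\[
m_n(u)\ge m_n(s)-c_1(s-u)-K_1\ge x+R-c_1(t-u).
\]
So $m_n(u)\ge\underline a_j(u-t)$ on $[0,t]$, with $j=\lfloor x\rfloor$. Since $\underline a_j(-t)\le0$ and $t\ge T$, the particle defining $\underline X_i(j)$ is released no earlier than $X_i$. Thus $X_i(t)\ge\underline X_i(j)$, and $m_n(t)\ge j+2>x$, a contradiction.

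This proves \eqref{eq:cone} with $K=K_2$. Now apply Corollary \ref{cor:env} to the driver $m_n$, with $\eps/2$ in place of $\eps$. Use part (a) with $c=c_2$ and $x=m_n(t)+K$, and part (b) with $c=c_1$ and $x=m_n(t)-K$. Adding the two bounds gives \eqref{eq:tail}.
\end{proof}

Approximating $\mu(0)$ by empirical measures and using Theorem \ref{thm:fluid}, we obtain:

\begin{corollary}\label{cor:compact}
Every solution with $\langle|x|,\nu(0)\rangle<H$ satisfies \eqref{eq:cone} and \eqref{eq:tail}, with $(m,\nu)$ in place of $(m_n,\nu_n)$, for all $0\le s\le t<\infty$. In particular, $\bigcup_{t\ge0}\Psi_t\clk$ is relatively compact for every compact $\clk\subset\clp_1^0$.
\end{corollary}

\section{Proof of Theorems \ref{thm:wave} and \ref{thm:sharp}}
\subsection{Entire solutions}
In this subsection $w$ is non-constant. An \emph{entire solution} is a solution defined for all $t\in\RR$ whose centered values $\nu(t)$ lie in a compact subset of $\clp_1^0$. By Corollary \ref{cor:compact} its mean satisfies \eqref{eq:cone} on all of $\RR$. The mean is thus an increasing homeomorphism of $\RR$.

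We will use the following compactness property.
\begin{enumerate}[(C)]
\item Let $\mu^k$ be solutions on $[-t_k,\infty)$, with $t_k\to\infty$. Suppose that they have the same residue law $\lambda$ and that their centered values lie in one compact set $\clk$. After translation by elements of $\GG$, a subsequence converges locally uniformly to an entire solution with residue law $\lambda$ and centered values in $\clk$.
\end{enumerate}
To see this, translate so that $m^k(0)$ is bounded. By \eqref{eq:cone}, the sequence $\mu^k(-p)$ is relatively compact for each integer $p$. Now use a diagonal argument and Theorem \ref{thm:fluid}(a).

\begin{lemma}\label{lem:touch}
Let $\mu,\mu'$ be entire solutions with the same residue law. If $m\le m'$ on $(-\infty,t_0]$ and $m(t_0)=m'(t_0)$, then $\mu(t)=\mu'(t)$ for all $t\ge t_0$.
\end{lemma}
\begin{proof}
Take $t_0=0$. By Lemma \ref{lem:rep}, the particles driven by $m$ and released at time $s$ with law $\mu(s)$ have consistent laws as $s$ varies. They define a process on the time axis $\RR$, with marginals $\mu(t)$. Let $\cls$ be its range. The position of this process at time $s$ tends to $-\infty$ as $s\to-\infty$. From that position onwards, $\cls$ is a renewal sequence with independent steps. By (F1), the law of $\cls\cap(z,\infty)$ is determined by $\theta$ and the residue law, for every $z$. So the ranges obtained from $\mu$ and $\mu'$ have the same law.

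Fix an integer $s<0$. Couple the two pairs (range, position at time $s$) so that the ranges coincide. From time $s$ onwards, run two particles $X,X'$ on this common track, from these two positions, with drivers $m,m'$. Give them common fresh clocks, resampled at each integer time. Resampling does not change the law of a pure birth chain, so $X(r)$ and $X'(r)$ have laws $\mu(r)$ and $\mu'(r)$. For integers $s\le r\le0$ let $F_r=\{X(r)>X'(r)\}$. By Lemma \ref{lem:comp}, $F_{r+1}\subset F_r$.

Fix $\eps>0$. By tightness and (F1), there are $L,N$, not depending on $r$ or $s$, such that the following holds outside an event of probability $\eps$: we have $|X(r)-m(r)|\le L$ and $|X'(r)-m'(r)|\le L$, and the interval $[m(r)-L,m(r)+L]$ contains at most $N$ sites. If also $F_r$ occurs, both particles lie in this interval, because $m\le m'$. Let $C$ bound the increments of $m$ over unit time. Suppose that the new clock at $X(r)$ exceeds $w(-L-C)$, and that the new clocks at the sites in $[X'(r),X(r))$ are all less than $w(L)/N$. Then $X$ does not move during $[r,r+1]$, and $X'$ catches up with it. This has conditional probability at least some $p>0$ depending only on $L,N,C$. Hence
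\[
\PP(F_{r+1})\le\PP(F_r)-p\,(\PP(F_r)-\eps),\qquad\text{so}\qquad\PP(F_0)\le\eps+(1-p)^{|s|}.
\]
Letting $s\to-\infty$ and then $\eps\to0$ shows that $\mu'(0)$ stochastically dominates $\mu(0)$. The means are equal, so $\mu(0)=\mu'(0)$. Theorem \ref{thm:fluid}(a) completes the proof.
\end{proof}

\begin{proposition}\label{prop:liou}
Any two entire solutions with the same residue law are time shifts of each other. If $\mu$ is an entire solution and $0<g\in\GG$, then $\mu(\cdot+T_g)=\mu(\cdot)\oplus g$ for some $T_g>0$.
\end{proposition}
\begin{proof}
Fix a residue law and a compact set $\clk\subset\clp_1^0$. Let $\cle$ be the set of entire solutions with this residue law and centered values in $\clk$. We may assume that it contains the given solutions. It is invariant under time shifts and under translation by $\GG$.

Fix $g$, and define $T(\mu)>0$ by $m(T(\mu))=m(0)+g$. This function is continuous and translation invariant. By (C) it attains a maximum $T^+$ at some $\mu^+\in\cle$, and a minimum $T^-$ at some $\mu^-\in\cle$. Applying maximality to the time shifts of $\mu^+$, we get
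\[
m^+(t+T^+)-g\ge m^+(t)\quad\text{for all }t\in\RR,
\]
with equality at $t=0$. By Lemma \ref{lem:touch}, $\mu^+(t+T^+)=\mu^+(t)\oplus g$ for $t\ge0$. Redefine $\mu^+$ at negative times so that this holds for all $t$. The result is still in $\cle$. The same argument, with the inequality reversed, applies to $\mu^-$ and $T^-$.

Suppose that $T^-<T^+$. Then $m^-(t)-m^+(t)$ tends to $-\infty$ as $t\to-\infty$ and to $+\infty$ as $t\to+\infty$. By Lemma \ref{lem:touch} the two solutions coincide after the first zero of this difference, a contradiction. So $T(\cdot)$ is a constant $T_g$ on $\cle$. That is, $m(\cdot+T_g)=m(\cdot)+g$ for every $\mu\in\cle$. Lemma \ref{lem:touch}, applied at every time, gives $\mu(\cdot+T_g)=\mu(\cdot)\oplus g$.

Finally let $\mu,\mu'\in\cle$. The function $t\mapsto(m')^{-1}(m(t))-t$ is continuous and $T_g$-periodic. Let $s$ be its maximum. Then $m\le m'(\cdot+s)$, with equality at arbitrarily negative times. By Lemma \ref{lem:touch}, $\mu=\mu'(\cdot+s)$.
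\end{proof}

\subsection{Traveling waves}
Suppose only that $\mn<\infty$. For $f\in C^1$ with bounded derivative, $g_f(y)=\mn\int f'(y+z)\theta_e(dz)$. For the path $\nu\oplus ct$, equation \eqref{eq:MV} therefore says that $\langle w,\nu\rangle<\infty$ and $\int_0^t\langle f'(\cdot+cs),\,c\nu-\mn(w\nu)*\theta_e\rangle ds=0$ for all such $f$ and all $t$. So $(\nu,c)\in\clp_1^0\times\RR$ is a traveling wave if and only if
\begin{equation}\label{eq:wave}
c\,\nu=\mn\,(w\nu)*\theta_e .
\end{equation}
In that case $c=\mn\langle w,\nu\rangle>0$ and $\nu$ has a density.

\begin{proof}[Proof of Theorem \ref{thm:wave}]
Here $\GG=\RR$, so all solutions have the same residue law. Let $\gamma_k\in\clk$ and $t_k\to\infty$. By Corollary \ref{cor:compact} and (C), a subsequence of $\Psi_{t_k}\gamma_k$ converges to the centered value at time $0$ of an entire solution $\mu$. In particular entire solutions exist.

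By Proposition \ref{prop:liou}, $\mu(\cdot+T_g)=\mu(\cdot)\oplus g$ for every $g>0$. As $g$ varies, $T_g$ takes every positive value. So the centered solution is a constant $\nu^*$, and $m$ is linear. This is a traveling wave. By the same proposition $\nu^*$ does not depend on $\mu$, which proves (b). Every traveling wave is an entire solution, which with \eqref{eq:wave} proves (a). For a stationary solution, $\W(\nu(t),\nu^*)\to0$ a.s.\ by (b), while its law does not depend on $t$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) By \eqref{eq:wave}, a wave profile is the law of a sum of two independent variables, one of which has law $\theta_e$. Such a sum is integrable only if both terms are, so $\vt<\infty$. If $w$ were constant, \eqref{eq:wave} would read $\nu=\nu*\theta_e$, which is impossible on taking means.

(b) Take any solution $\mu$ with residue law $\lambda$ and any $t_k\to\infty$. By Corollary \ref{cor:compact} and (C), after translation by $\GG$ a subsequence of $\mu(t_k+\cdot)$ converges to an entire solution. By Proposition \ref{prop:liou} this solution has the stated periodicity and is unique up to a time shift. Translating it by an element of $\GG$ only shifts time, so the convergence follows. For $\lambda=\delta_0$ we have $\langle e^{2\pi ix/d},\nu^\lambda(t)\rangle=e^{-2\pi im^\lambda(t)/d}$. So $\nu^\lambda$ is periodic and non-constant. Starting it at a uniformly distributed phase gives a non-constant stationary solution.
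\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
Put $\phi(s)=1-\EE e^{-sZ}$. The variable $Q$ is the exponential functional of a compound Poisson subordinator, so $\EE Q^k=k!/\prod_{j=1}^k\phi(j\beta)$ by \cite[Theorem 2]{BY}. In particular $Q$ has an exponential moment and is determined by its moments. Since $Q\ge e_0$, $\log Q$ is integrable. Let $c$ be the stated value, $\hat\nu=\Law(-\beta^{-1}\log(\beta cQ))$ and $\nu=\hat\nu*\theta_e$. The choice of $c$ gives $\nu$ mean zero. As $\EE e^{-sO}=\phi(s)/(\mn s)$, for every $k\ge0$
\[
\langle e^{-k\beta x},\mn w\nu\rangle=(\beta c)^{k+1}\,\EE Q^{k+1}\,\frac{\phi((k+1)\beta)}{(k+1)\beta}=c\,(\beta c)^k\,\EE Q^k=\langle e^{-k\beta x},c\hat\nu\rangle .
\]
So $\mn w\nu=c\hat\nu$, and \eqref{eq:wave} holds.
\end{proof}

\section{Proof of Theorem \ref{thm:chaos}}
Proposition \ref{prop:cone} covers times of order $n$. To go further, we restart the system at a recent visit to the set $\clg=\{\|\bfy\|_1\le H_0n\}$, where $H_0=2C_1/\delta$ and $C_1,\delta$ are as in \eqref{eq:lyap2}.

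\begin{lemma}\label{lem:return}
There is a constant $C$ such that for all $n$, all $\bfy$, all integers $J\ge1$ and all $t\ge Jn$,
\[
\PP_\bfy\big(\bfY^n\text{ avoids }\clg\text{ during }[t-Jn,t]\big)\le C/J+C\|\bfy\|_1/t .
\]
\end{lemma}
\begin{proof}
Outside $\clg$, \eqref{eq:lyap2} gives $\cll\|\bfy\|^2\le-\delta\|\bfy\|/2$. By concavity of the square root, $\cll\|\bfy\|\le-\delta/4$ there. So the hitting time $\sigma$ of $\clg$ satisfies $\EE_\bfy\sigma\le4\|\bfy\|/\delta$ and $\EE_\bfy\int_0^\sigma\|\bfY^n(u)\|du\le2\|\bfy\|^2/\delta$. By the Markov property,
\[
\EE_\bfy\sigma^2=2\,\EE_\bfy\int_0^\sigma\EE_{\bfY^n(u)}[\sigma]\,du\le16\|\bfy\|^2/\delta^2 .
\]
The probability of avoiding $\clg$ on all of $[0,t]$ is at most $4\|\bfy\|_1/(\delta t)$. Otherwise, on the event in the lemma, there is a $k\ge J$ such that $\clg$ is visited during $[t-(k+1)n,\,t-kn]$ and avoided during $(t-kn,t]$. Condition on the past at the first visit in the former interval. By \eqref{eq:lyap2}, the conditional mean of $\|\bfY^n(t-kn)\|^2$ is at most $(H_0^2+C_1)n^2$. So the $k$-th event has probability at most $16(H_0^2+C_1)/(\delta k)^2$. Sum over $k\ge J$.
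\end{proof}

Fix a compact set $\clk_0\subset\clp_1^0$. Call a sequence of deterministic initial configurations $\bfy^n$ and times $t_n$ \emph{admissible} if either $\nu_n(0)\in\clk_0$ for all $n$, or $t_n/(n+\|\bfy^n\|_1)\to\infty$.

\begin{lemma}\label{lem:joint}
If the sequence is admissible and $t_n\to\infty$, then $\nu_n(t_n)\to\nu^*$ in probability.
\end{lemma}
\begin{proof}
We first show that for each $\eps>0$ there is a $B(\eps)$ such that, for every admissible sequence,
\begin{equation}\label{eq:ui}
\PP\big(\clr_{B(\eps)}(\nu_n(t_n))>\eps\big)\to0 .
\end{equation}
Choose $H\ge H_0$ with $\langle|x|,\cdot\rangle\le H$ on $\clk_0$, and $L$ with $\clr_L\le\eps/2$ on $\clk_0$. With the constants of Proposition \ref{prop:cone} for this $H$, put $B(\eps)=B_{\eps/2}+L$. Fix an integer $J$ and put $\Lambda=J+H_0/\kappa$.

For large $n$, the case $t_n\le\Lambda n$ arises only under the first alternative, and then \eqref{eq:tail} applies directly. If $t_n>\Lambda n$, put $t_n'=t_n-H_0n/\kappa>Jn$. By Lemma \ref{lem:return}, for large $n$, $\clg$ is visited during $[t_n'-Jn,t_n']$ except with probability $C(1+H)/J$. At the first such time $s$, every coordinate satisfies $|Y_i(s)|\le H_0n\le\kappa(t_n-s)$. Hence $\clr_{\kappa(t_n-s)}(\nu_n(s))=0$. Since $t_n-s\le\Lambda n$, the strong Markov property and \eqref{eq:tail} give $\clr_{B(\eps)}(\nu_n(t_n))\le\eps$ w.h.p. So the limit superior in \eqref{eq:ui} is at most $C(1+H)/J$. As $J$ is arbitrary, \eqref{eq:ui} follows.

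For each integer $T\ge0$, the times $t_n-T$ are also admissible. By \eqref{eq:ui} the laws of $\nu_n(t_n-T)$ are tight, and their limit points are supported on the compact set
\[
\clk=\{\gamma\in\clp_1^0:\ \clr_{B(1/k)}(\gamma)\le1/k\text{ for all }k\ge1\},
\]
which does not depend on $T$. Every subsequence has a further subsequence along which $\nu_n(t_n-T)$ converges in law, to $\nu^{(T)}$ say, for every $T$. By the Markov property and Theorem \ref{thm:fluid}, $\nu^{(0)}$ has the law of $\Psi_T\nu^{(T)}$. So a.s.\ $\W(\nu^{(0)},\nu^*)\le\sup_{\gamma\in\clk}\W(\Psi_T\gamma,\nu^*)$. By Theorem \ref{thm:wave}(b), the right side tends to $0$ as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
(a) By conditioning and passing to subsequences, we may take the $\nu_n(0)$ deterministic. They then lie in a compact set. It is enough to show that $\W(\nu_n(t_n),\Psi_{t_n}\gamma)\to0$ in probability when $t_n$ is bounded and when $t_n\to\infty$. The first case is Theorem \ref{thm:fluid}. In the second, both measures tend to $\nu^*$, by Lemma \ref{lem:joint} and Theorem \ref{thm:wave}(b).

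(b) If the claim about $\nu_n(t)$ failed, we could choose $\bfy^n$ and $t_n\ge n(n+\|\bfy^n\|_1)$ contradicting Lemma \ref{lem:joint}. For the speed, write
\[
m_n(t)-m_n(0)=\mn\int_0^t\langle w,\nu_n(u)\rangle du+\mathcal M(t),\qquad\EE_\bfx\mathcal M(t)^2=\frac\vt n\,\EE_\bfx\int_0^t\langle w,\nu_n(u)\rangle du .
\]
By \eqref{eq:avg}, $\mathcal M(t)/t\to0$ in $L^2$. For $B>|y_*|$ put $w_B(y)=w(\max\{y,-B\})$, so that $0\le w-w_B\le q/(B-|y_*|)$. The function $w_B$ is bounded and $\nu^*$-a.e.\ continuous, because $\nu^*$ has a density. So $\langle w_B,\cdot\rangle$ is continuous at $\nu^*$. The claim about $\nu_n(t)$ and \eqref{eq:avg} now give
\[
\limsup_{n\to\infty}\ \sup_\bfx\ \limsup_{t\to\infty}\EE_\bfx\Big|\frac{m_n(t)}t-c^*\Big|\le\frac{\mn C_2}{B-|y_*|}+\mn\langle w-w_B,\nu^*\rangle .
\]
Let $B\to\infty$.

(c) By stationarity and Fatou's lemma,
\[
\PP_{\pi_n}\big(\W(\nu_n(0),\nu^*)>\eps\big)\le\sup_\bfy\limsup_{t\to\infty}\PP_\bfy\big(\W(\nu_n(t),\nu^*)>\eps\big),
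\]
which tends to $0$ by (b). If $\pi_n$ is exchangeable, its $k$-particle marginal is within total variation distance $k^2/n$ of $\EE_{\pi_n}[\nu_n(0)^{\otimes k}]$, and the latter converges weakly to $(\nu^*)^{\otimes k}$.
\end{proof}

\end{document}
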